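\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\MAXIP}{\operatorname{MAX\text{-}IP}}
\newcommand{\Chamfer}{\operatorname{Chamfer}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
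\newcommand{\dir}{\mathsf{D}}

\title{Tight Time--Space Tradeoffs for\\
Multi-Vector Retrieval under Chamfer Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-vector retrieval, each of $n$ documents is a cloud of at most $m$
unit vectors, and a query asks for a document whose Chamfer similarity is
within $\eps$ of the best.  Recent work has nearly determined the dimension
needed to replace such clouds by single vectors.  It leaves open the cost of
retrieval itself, for which the known worst-case guarantees are linear in $n$.

We determine the exponent of this cost for hashing-based indexes and several
broader classes.  For every fixed $\sigma>0$ and all small $\eps$, the best
query cost attainable with space $n^{1+\sigma}$ is
\[
    n^{1-\Theta(\sigma\eps^2/\log m)},
\]
up to a polylogarithmic factor, provided $m\ge\ln^4n$.  The upper bound is a
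worst-case data structure.  The lower bound covers the list-of-points model,
adaptive search in locally defined proximity graphs, and data-dependent
inverted files with a small directory.  For single vectors, space $n^2$ gives
cost $n^{1-\Omega(\eps)}$, so Chamfer search loses both a factor $\log m$ and a
factor $1/\eps$ in the exponent of the speedup.  We also prove that
\emph{every} data structure making $\tau$ probes needs space
$n^{\Omega(\log m/(\tau\eps^2))}$.  For constant $\tau$ this exponent is tight
when queries have $O(\log n)$ vectors, and it is tight up to a factor
$\log^2(1/\eps)$ for queries of any size.

The data structures turn a multilevel estimator of Chamfer similarity into an
asymmetric hash function.  All lower bounds follow from one moment inequality
for a distribution in which every query vector meets the planted document in
exactly one coordinate.
\end{abstract}

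\section{Introduction}
\label{sec:introduction}

Late-interaction retrieval models, starting with ColBERT~\cite{KZ20}, describe
a query $Q$ and a document $X$ by finite sets of unit vectors in $\R^d$.  They
score the pair by
\[
    \Chamfer(Q,X):=\frac1{|Q|}\sum_{q\in Q}\MAXIP(q,X),
    \qquad
    \MAXIP(q,X):=\max_{x\in X}\langle q,x\rangle .
\]
The main obstacle to using these models is search.  Scoring one document is
already expensive, and the theory of sublinear-time search was developed for
single vectors.

One response is to convert point clouds into single vectors.
MUVERA~\cite{DHJ24} does this with additive error $\eps$ in dimension
$m^{O(1/\eps^2)}$, where $m$ bounds the size of a cloud.
Jayaram~\cite{Jay26} proved that dimension $(\eps^2m)^{\Omega(1/\eps)}$ is
necessary.  Jayaram, Lin, Mirrokni, and Woodruff~\cite{JLMW26} raised this to
$m^{\Omega_\delta(1/\eps^{2-2\delta})}$ for every $\delta>0$ and large $m$.

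These results concern one method of search.  The lower bounds do not exclude a
fast index that works with point clouds directly.  The upper bound does not
supply a fast index either: the embedded vectors can have large norm, and
MUVERA's retrieval guarantee has query time linear in the number of documents.
We study the problem that the embeddings were meant to solve.
\begin{center}
\emph{How much space is needed to search $n$ point clouds without reading most
of them?}
\end{center}

In \emph{$\eps$-Chamfer search} we preprocess a set $\calX$ of at most $n$
documents, each with between $1$ and $m$ unit vectors.  Given a query $Q$, we
must return, with probability at least $2/3$, a document $X\in\calX$ with
\begin{equation}
    \Chamfer(Q,X)\ge\OPT-\eps,
    \qquad
    \OPT:=\max_{X'\in\calX}\Chamfer(Q,X').
    \label{eq:search}
\end{equation}
Throughout, $\eps\in(0,1/5]$ and
\[
    \Lambda:=\frac{\ln(2m)}{\eps^2}.
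\]

\subsection{Our results}
\label{subsec:results}

Polynomial lower bounds on the query time of unrestricted data structures are
beyond current techniques.  Time--space tradeoffs for near neighbor search are
therefore proved in the list-of-points model of Andoni, Laarhoven,
Razenshteyn, and Waingarten~\cite{ALRW17}.  There an index stores lists of
documents, and a query opens some lists and scores their members.  The
\emph{space} is the number of lists plus their total length.  The \emph{query
cost} is the same quantity for the opened lists.

That model requires the lists to be data-independent filters.  We work with
two larger classes, defined in Section~\ref{sec:preliminaries}.  A \emph{local
index} may be searched adaptively, and each of its lists is chosen by a rule
that is unaffected by the documents it rejects.  Examples are hash tables,
nearest neighbor graphs, and greedily pruned proximity graphs.  A \emph{routed
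index} may fill its lists in any way, and the query selects lists after reading
a directory of at most $nm^{1/4}$ bits.  An example is an inverted file with a
table of centroids learned from the dataset.

\begin{theorem}[Main theorem]
\label{thm:main}
There are absolute constants $c,C,n_0>0$ such that the following holds for all
$\eps\in(0,1/5]$, $m\ge1$, $n\ge n_0$, and $0<\sigma\le\eps^{-1}\ln(2m)$.
\begin{enumerate}
\item[(i)] In every dimension and for queries of any size, $\eps$-Chamfer
search has a local index with space $O(n^{1+\sigma})$ and query cost
$O(n^{1-c\sigma/\Lambda})$.
\item[(ii)] If $m\ge\ln^4n$, then every local index and every routed index
with space at most $n^{1+\sigma}$ has query cost at least
\[
    \frac{n^{1-C\sigma/\Lambda}}{\bigl(C(1+\sigma)\ln n\bigr)^2}.
\]
This holds already in dimension $O(m/\eps^2)$ and for queries with
$\lceil80\ln n\rceil$ vectors.
\end{enumerate}
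\end{theorem}

To our knowledge, part~(i) is the first worst-case sublinear bound for Chamfer
search.  The models do not charge for computation, so part~(ii) also applies to
an index that first embeds the documents into single vectors of any dimension
and then hashes them or builds their nearest neighbor graph.

The main theorem is one end of a tradeoff that we describe over its whole
range.  Informally, query cost $T$ requires space $T\cdot(n/T)^{\Theta(\Lambda)}$.

\begin{theorem}[The full tradeoff]
\label{thm:tradeoff}
\leavevmode
\begin{enumerate}
\item[(i)] For every integer $1\le T\le n/2$, there is a local index with query
cost $O(T)$ and space
\[
    T\cdot(n/T)^{O(\Lambda\log^2(1/\eps))}.
\]
The factor $\log^2(1/\eps)$ can be removed if $T\ge n^{1-\eps/200}$, or if all
queries have $O(\log(n/T))$ vectors.
\item[(ii)] Let $n\ge n_0$ and $m\ge\ln^4n$.  There is
$\eta=\Theta(1/\Lambda)$, with $\eta\le1/2$, such that every local or routed
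index with space $S$ and query cost $T$ satisfies
\begin{equation}
    T^{1-\eta}S^{\eta}\ge\frac{n}{C\ln(nS)},
    \qquad\text{that is,}\qquad
    S\ge T\left(\frac{n}{CT\ln(nS)}\right)^{1/\eta}.
    \label{eq:tradeoff}
\end{equation}
\end{enumerate}
\end{theorem}

The indexes in part~(i) are explicit.  On a real RAM a query takes time
$O\bigl(Td(|Q|m+\Lambda\log^2(1/\eps)\log n)\bigr)$.  At the fast end of the
tradeoff, the lower bound needs no restriction on the data structure.

\begin{theorem}[Unrestricted data structures]
\label{thm:cell-probe}
Let $n\ge n_0$ and $m\ge\ln^4n$.  A randomized cell-probe data structure for
$\eps$-Chamfer search that makes $\tau$ probes to cells of $w$ bits, where
$\tau w\le\sqrt n$, has $n^{\Omega(\Lambda/\tau)}$ cells.  This holds already
for queries with $\lceil80\ln n\rceil$ vectors.

Conversely, with public randomness, one probe to a table of
$n^{O(\Lambda\log^2(1/\eps))}$ cells of $O(\log n)$ bits suffices.  For queries
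with $O(\log n)$ vectors, $n^{O(\Lambda)}$ cells suffice.
\end{theorem}

For constant $\eps$, single-vector search can be done with polynomial space and
a constant number of probes~\cite{IM98,KOR00}.  Theorem~\ref{thm:cell-probe}
rules this out for Chamfer search, whatever representation is used.  The table
compares the two problems, ignoring lower-order factors.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Space & Query cost & Lower bound applies to \\
\midrule
Single vectors~\cite{ALRW17} & $n^2$ & $n^{1-\Theta(\eps)}$
  & list-of-points indexes \\
Chamfer (this work) & $n^2$ & $n^{1-\Theta(\eps^2/\log m)}$
  & local and routed indexes \\
\midrule
Single vectors~\cite{KOR00,AIP06,Pat11} & $n^{\Theta(1/\eps^2)}$
  & $O(1)$ probes & all data structures \\
Chamfer, $|Q|=O(\log n)$ (this work) & $n^{\Theta(\log m/\eps^2)}$
  & $O(1)$ probes & all data structures \\
\bottomrule
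\end{tabular}
\end{center}

\subsection{Technical overview}
\label{subsec:overview}

\paragraph{The data structures.}
From $h$ random sign bits of a vector $q$, a document can estimate
$\MAXIP(q,X)$ to within about $\sqrt{\log(2m)/h}$.  The maximum makes this
estimate biased, so we need $h\approx\Lambda$.  Averaging over $Q$ takes a
further $1/\eps^2$ samples.  This direct approach gives the exponent
$\eps^{-4}\log m$.

We instead write the accurate estimate as a telescoping sum of corrections.
The correction at level $\ell$ has size about $2^{-\ell}$ and costs about
$4^\ell\log m$ bits.  Choose one level with probability proportional to
$2^{-\ell}$ and rescale its correction.  The result is a bounded random
variable whose mean is within $O(\eps)$ of the Chamfer score, and it uses only
$O(\eps^{-1}\log m)$ bits in expectation.  After an affine change it can serve
as the probability of admitting a document to a hash bucket.  One such test
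multiplies the size of the table by $m^{O(1/\eps)}$.  It also thins out the
bad documents, relative to the best one, by a factor $1-\Omega(\eps)$.  The
ratio of these two rates is $\Lambda$.

\paragraph{The lower bounds.}
A hard query has $\Theta(\log n)$ vectors with disjoint supports.  Each is
spread evenly over $k=\Theta(1/\eps^2)$ coordinates, chosen among
$m^{\Theta(1)}$ possibilities each.  A document is a random set of basis
vectors of density $1/(k+1)$.  An ordinary document misses a constant fraction
of the query vectors.  The planted document meets the support of every query
vector \emph{exactly once}, which raises its score by $\Omega(1/\sqrt k)$.

The density $1/(k+1)$ makes zero and one intersections equally likely.  As a
result, even finding an intersection is very weak evidence that a document is
planted.  Revealing $w$ coordinates of the query, together with the document's
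entries there, raises the likelihood ratio by at most $(1+1/k)^w$.  Each
coordinate takes $\Theta(\log m)$ bits to name.  A short moment calculation
turns this into an inequality for arbitrary rectangles.  If a list is opened by
a set $A$ of queries and accepts a set $\calB$ of documents, then it finds the
planted document with probability at most about
\[
    \mu(A)^{1-\eta}\,\nu(\calB),
    \qquad \eta=\Theta\bigl(1/(k\log m)\bigr),
\]
where $\mu$ and $\nu$ are the laws of a query and an ordinary document.
H\"older's inequality sums these bounds over all lists.

Two further arguments handle dependence on the data.  For a local index, we
compare the search with the same search on the dataset without the planted
document.  The two runs agree until that document is found, so adaptivity is of
no use.  For a routed index, a short directory says little about a typical
document, and the moment bound is strong enough to absorb what it does say.

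\subsection{Related work}
\label{subsec:related-work}

Practical multi-vector engines use inverted files~\cite{SKPZ22,GDGJ26},
proximity graphs~\cite{TTZ26}, hashing~\cite{ECLS23}, or reductions to
single-vector search~\cite{DHJ24}.  The guarantees proved for
DESSERT~\cite{ECLS23} and MUVERA have query time linear in $n$.  Lower bounds
specific to Chamfer similarity have concerned the dimension of single-vector
representations, either for approximating scores~\cite{Jay26,JLMW26} or for
preserving an exact relevance order~\cite{AAB26}.  We borrow from
Jayaram~\cite{Jay26} the encoding of an OR of $1/\eps^2$ bits by one query
vector.  Agarwal et al.~\cite{AAB26} use several such vectors to encode an AND
of ORs, as we do.  Our distribution and its analysis differ from theirs, and we
use no bounds on approximate degree or rank.

When all vectors are basis vectors, Chamfer search becomes approximate set
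containment.  Ahle and Knudsen~\cite{AK20} found the optimal list-of-points
tradeoff for random instances of that problem.  Abboud, Rubinstein, and
Williams~\cite{ARW17} showed under SETH that approximate subset queries admit
no $n^{1-\Omega(1)}$ query time after polynomial preprocessing.  Their result
applies to all algorithms, but it does not identify the dependence on $m$ and
$\eps$.

Tables indexed by a sketch of the query go back to~\cite{IM98,KOR00}.  The sign
sketch is Charikar's~\cite{Cha02}, with the linear estimator used in one-bit
compressed sensing~\cite{PV13}.  Telescoping over accuracies is the multilevel
Monte Carlo method~\cite{Gil08}, and sampling a single random level follows
Rhee and Glynn~\cite{RG15}.  Woodruff, Xie, and Zhou~\cite{WXZ26} recently
applied multilevel bias reduction to distributed norm estimation.

Passing from rectangle inequalities to near neighbor lower bounds
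follows~\cite{PTW10,ALRW17}.  Our cell-probe bound uses asymmetric
communication~\cite{MNSW98} in the manner of~\cite{AIP06,Pat11}, and
unique-intersection distributions are familiar from set
disjointness~\cite{Raz92}.  Limiting the description length of a data-dependent
index is an idea of Andoni and Razenshteyn~\cite{AR16}.  The analysis of local
rules uses the sampling argument of Clarkson and Shor~\cite{CS89}.  For analyses
of graph-based search on single vectors, see~\cite{Laa18,IX23,Lu26}.

\section{Preliminaries}
\label{sec:preliminaries}

We write $[r]=\{1,\ldots,r\}$.  The letters $c,C$ denote positive absolute
constants that may change from line to line.  A document is \emph{good} for a
query if it satisfies \eqref{eq:search}, and \emph{bad} otherwise.

\subsection{Indexes}

An \emph{index} stores a collection of lists $L_u\subseteq\calX$.  Its query
procedure opens some of them, reads their members in full, and returns a
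document it has read.  It has \emph{space} $S$ and \emph{query cost} $T$ if
\[
    \sum_{u\text{ stored}}(1+|L_u|)\le S,
    \qquad
    \sum_{u\text{ opened}}(1+|L_u|)\le T
\]
for every query and every dataset of at most $n$ documents.  As
in~\cite{ALRW17}, a document is charged once for each list in which it is
stored or read.  All randomness is contained in a seed that is independent of
the input.  The two bounds hold for every seed, and the success probability is
taken over the seed.

\begin{definition}[Local rule]
A \emph{local rule} assigns to every finite set $\calX$ of documents a list
$L(\calX)\subseteq\calX$ such that, for every document $X\notin\calX$:
\begin{enumerate}
\item[(L1)] if $X\notin L(\calX\cup\{X\})$, then $L(\calX\cup\{X\})=L(\calX)$;
\item[(L2)] if $X\in L(\calX\cup\{X\})$, then $X\in L\bigl(L(\calX)\cup\{X\}\bigr)$.
\end{enumerate}
\end{definition}

Suppose a rule goes through the documents in some fixed order, and decides
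whether to admit each one from that document and those already admitted.  Such
a rule is local, since a rejected document never affects a later decision.
This covers filters $\calX\mapsto\calX\cap\calB$ and the top documents under
any score.  It also covers the neighbor list of a document obtained by greedily
pruning all other documents in order of distance, as in the slow-preprocessing
version of DiskANN studied in~\cite{IX23}.

\begin{definition}[Local index]
In a \emph{local index}, the seed determines a family $U_0$ of local rules and,
for every possible document $X$, a further family $U_X$.  On a dataset $\calX$,
the index stores $L_u(\calX)$ for each
\[
    u\in U(\calX):=U_0\cup\bigcup_{X\in\calX}U_X.
\]
The query procedure may open a list from $U_0$ at any time, and a list from
$U_X$ once it has read $X$.  Each step is an arbitrary function of the seed,
the query, and the contents of the lists opened so far.
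\end{definition}

\begin{definition}[Routed index]
In a \emph{routed index}, the seed and the dataset determine a directory $\dir$
of $\lfloor nm^{1/4}\rfloor$ bits, and they determine the contents of the lists
without restriction.  The names of the stored lists depend only on the seed and
$\dir$.  The set of opened lists depends only on the seed, $\dir$, and the
query.  There is no charge for storing or reading $\dir$.
\end{definition}

A list-of-points data structure is both local and routed.  In both models the
index may be tailored to the hard distribution, for instance by training on an
independent sample from it.

\subsection{Sub-Gaussian variables}

The quantity $\|Z\|_{\psi_2}:=\inf\{s>0:\E e^{Z^2/s^2}\le2\}$ is a norm on
random variables.  It satisfies $\E|Z|\le\|Z\|_{\psi_2}$ and
$\Pr[|Z|\ge s]\le2\exp(-s^2/\|Z\|_{\psi_2}^2)$.  For independent $Z_i$ we have
\begin{equation}
    \Bigl\|\sum_i(Z_i-\E Z_i)\Bigr\|_{\psi_2}^2\le C\sum_i\|Z_i\|_{\psi_2}^2 .
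    \label{eq:hoeffding}
\end{equation}
See~\cite[Sections 2.5 and 2.6]{Ver18}.

\section{Multilevel Sketches and Indexes}
\label{sec:upper}

\subsection{Sign sketches and level differences}

Let $g_1,\ldots,g_h$ be independent standard Gaussian vectors in $\R^d$, taken
from the seed.  The \emph{sign sketch} of length $h$ of a unit vector $q$
consists of the signs of $\langle g_i,q\rangle$.  From these bits and the seed
one can form
\[
    \hat q:=\frac{\sqrt{\pi/2}}{h}\sum_{i=1}^h
      \operatorname{sign}(\langle g_i,q\rangle)\,g_i .
\]

\begin{lemma}[Sketching one vector]
\label{lem:sign}
There is an absolute constant $K\ge1$ such that, for every unit vector $q$ and
every document $X$, the error $E:=|\MAXIP(\hat q,X)-\MAXIP(q,X)|$ satisfies
\[
    \E\exp(hE^2/K)\le2m .
\]
\end{lemma}

\begin{proof}
Fix $x\in X$.  The variable
$\sqrt{\pi/2}\operatorname{sign}(\langle g_i,q\rangle)\langle g_i,x\rangle$ has
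mean $\langle q,x\rangle$, and its absolute value is that of a centered
Gaussian of variance $\pi/2$.  By \eqref{eq:hoeffding},
$\E\exp(h\langle\hat q-q,x\rangle^2/K)\le2$ for a suitable $K$.  Since
$E\le\max_{x\in X}|\langle\hat q-q,x\rangle|$, summing over $x$ proves the
lemma.
\end{proof}

Fix lengths $h_0\le\cdots\le h_J$.  A \emph{level-$\ell$ sample} picks
$q\in Q$ uniformly and records two independent sign sketches of $q$, of lengths
$h_\ell$ and $h_{\ell-1}$.  For a document $X$, let $Y_\ell$ and $Y_{\ell-1}$
be the two resulting values of $\MAXIP(\hat q,X)$, and let $E_\ell$ and
$E_{\ell-1}$ be their errors.  At level zero there is only one sketch, and we
put $Y_{-1}=0$.  The \emph{level difference} $\Delta_\ell:=Y_\ell-Y_{\ell-1}$
is a function of $X$, the recorded bits, and the Gaussian vectors.  We have
\begin{equation}
    |\Delta_0|\le1+E_0,
    \qquad
    |\Delta_\ell|\le E_\ell+E_{\ell-1}\quad(\ell\ge1).
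    \label{eq:level-size}
\end{equation}
The expectations telescope to $\E Y_J$, so
\begin{equation}
    \Bigl|\sum_{\ell=0}^J\E\Delta_\ell-\Chamfer(Q,X)\Bigr|\le\E E_J .
    \label{eq:telescope}
\end{equation}

\subsection{A single table}

\begin{lemma}[Sketching a query]
\label{lem:query-sketch}
Let $\delta\in(0,1/2]$.  A query has a randomized sketch of
$b=O(\Lambda\log^2(1/\eps)\log(1/\delta))$ bits from which, for each fixed $X$,
one can estimate $\Chamfer(Q,X)$ to within $\eps/2$ with probability at least
$1-\delta$.  If all queries have at most $r$ vectors, then
$b=O(r\Lambda+\eps^{-2}\log(1/\delta))$ bits suffice.
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2(4/\eps)\rceil$ and $h_\ell=\lceil K4^\ell\log_2(2m)\rceil$.
Raise Lemma~\ref{lem:sign} to the power $1/\log_2(2m)$ and apply Jensen's
inequality.  This gives $\|E_\ell\|_{\psi_2}\le2^{-\ell}$.  By
\eqref{eq:level-size}, $\|\Delta_\ell\|_{\psi_2}\le3\cdot2^{-\ell}$.  Take
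\[
    N_\ell:=\bigl\lceil C(J+1)4^{-\ell}\eps^{-2}\ln(2/\delta)\bigr\rceil
\]
independent samples at level $\ell$, and estimate the score by the sum over
$\ell$ of the average level difference.  By \eqref{eq:telescope} the bias is at
most $2^{-J}\le\eps/4$.  We have
$\sum_\ell4^{-\ell}/N_\ell\le\eps^2/(C\ln(2/\delta))$.  So for large $C$,
\eqref{eq:hoeffding} shows that the estimate is within $\eps/4$ of its mean
with probability at least $1-\delta$.  The number of bits is at most
$2\sum_\ell N_\ell h_\ell=O(J^2\Lambda\log(1/\delta))$.

For the second claim, record $|Q|$ and an independent sign sketch of every
$q\in Q$, of length
\[
    h:=\Bigl\lceil4K\eps^{-2}\bigl(\ln(2m)+|Q|^{-1}\ln(1/\delta)\bigr)\Bigr\rceil .
\]
Estimate the score by the average of $\MAXIP(\hat q,X)$.  If the error exceeds
$\eps/2$, then the squares of the $|Q|$ individual errors sum to more than
$|Q|\eps^2/4$.  By Lemma~\ref{lem:sign} and Markov's inequality, this has
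probability at most $(2m)^{|Q|}\exp(-h|Q|\eps^2/(4K))\le\delta$.
\end{proof}

\begin{proposition}[Table index]
\label{prop:table}
Let $1\le T\le n$ be an integer, and let $b$ be the sketch length in
Lemma~\ref{lem:query-sketch} for $\delta=T/(20n)$.  There is a local index with
space $(T+1)2^b$ and query cost $T+1$ that opens a single list.
\end{proposition}

\begin{proof}
For each of the $2^b$ possible sketches, store the $T$ documents with the
largest estimates, breaking ties in a fixed order.  This is a local rule.  The
query opens the list named by its sketch and returns the best member.

Call an estimate accurate if its error is at most $\eps/2$, and let $X^*$ be an
optimal document.  With probability at least $0.9$, the estimate for $X^*$ is
accurate and, by Markov's inequality, fewer than $T$ estimates are inaccurate.
If $X^*$ is not on the list, then the list has $T$ members, all with estimate
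at least $\OPT-\eps/2$.  One of these estimates is accurate, so that member is
good.
\end{proof}

\subsection{Hashing without the logarithmic loss}

A \emph{test} is a random object that determines a length $b$ and a function
$W(\alpha,X)$ of a string $\alpha\in\{0,1\}^b$ and a document $X$.  It also
assigns a string $\alpha(Q)\in\{0,1\}^b$ to each query.

\begin{lemma}[A bounded test]
\label{lem:test}
There is a test with $W\in[1/4,3/4]$ and expected length
$\bar b=O(\eps^{-1}\ln(2m))$ such that, for all $Q$ and $X$,
\[
    \Bigl|\E\,W(\alpha(Q),X)-\frac12-\frac{\Chamfer(Q,X)}{24}\Bigr|
    \le\frac{\eps}{96}.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2(24/\eps)\rceil$ and
$h_\ell=\lceil K4^\ell(\ln(2m)+2(J-\ell)+1)\rceil$.  For $s\ge1$,
Lemma~\ref{lem:sign} gives
$\Pr[E_\ell>2^{-\ell}s]\le e^{-2(J-\ell)}e^{-s}$.  Hence the overshoot
$O_\ell:=\max\{E_\ell-2^{-\ell},0\}$ satisfies
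\[
    \E O_\ell\le2^{-\ell}4^{-(J-\ell)}=2^{-J}2^{-(J-\ell)} .
\]
Let $\bar\Delta_\ell$ be $\Delta_\ell$ clipped to
$[-3\cdot2^{-\ell},3\cdot2^{-\ell}]$.  By \eqref{eq:level-size}, clipping
changes it by at most $O_\ell+O_{\ell-1}$, where $O_{-1}=0$.  These changes have
total expectation at most $4\cdot2^{-J}$, and $\E E_J\le2\cdot2^{-J}$.  By
\eqref{eq:telescope},
\[
    \Bigl|\sum_{\ell=0}^J\E\bar\Delta_\ell-\Chamfer(Q,X)\Bigr|
    \le6\cdot2^{-J}\le\frac\eps4 .
\]
The test chooses $\ell\in\{0,\ldots,J\}$ with probability $p_\ell$ proportional
to $2^{-\ell}$, so $2^{-\ell-1}\le p_\ell\le2^{-\ell}$.  It lets $\alpha(Q)$ be
a level-$\ell$ sample and sets $W:=1/2+\bar\Delta_\ell/(24p_\ell)$.  Then
$|W-1/2|\le1/4$, and the mean of $W$ is as claimed.  Finally,
\[
    \bar b\le2\sum_\ell p_\ell h_\ell
    =O\Bigl(\sum_\ell2^\ell\bigl(\ln(2m)+J-\ell+1\bigr)\Bigr)
    =O\bigl(2^J\ln(2m)\bigr). \qedhere
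\]
\end{proof}

\begin{proposition}[Hashing index]
\label{prop:hashing}
For every integer $T$ with $n^{1-\eps/200}\le T\le n/2$, there is a local index
with query cost $O(T)$ and space $T(n/T)^{O(\Lambda)}$.
\end{proposition}

\begin{proof}
Put $\gamma=n/T$ and $N=\lceil48\eps^{-1}\ln\gamma\rceil$.  Then
$(1-\eps/48)^N\le1/\gamma$ and $4^N\le4\gamma^{67/\eps}\le4T$.

\medskip\noindent\emph{The index.}
A table is built from $N$ independent tests and independent uniform numbers
$\xi_1,\ldots,\xi_N\in[0,1]$.  Its bucket at address
$(\alpha_1,\ldots,\alpha_N)$ holds the documents with
$\xi_i\le W_i(\alpha_i,X)$ for all $i$.  The query's bucket is the one at
address $(\alpha_1(Q),\ldots,\alpha_N(Q))$.  Draw $R=6\cdot4^N\le24T$
independent tables, and discard those whose addresses are longer than
$6N\bar b$.  Let $T'=165T$, and truncate every bucket to its first $T'$
documents in a fixed order.  The truncated buckets are given by local rules.

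The query opens its bucket in each remaining table in turn, and stops once its
cost reaches $T'$.  It returns the best document read.  Its cost is at most
$2T'+1$.  The space is at most $R\,2^{6N\bar b}(T'+1)=T\gamma^{O(\Lambda)}$.

\medskip\noindent\emph{Correctness.}
Write $\omega(X)=\E W(\alpha(Q),X)$.  Let $X^*$ be optimal and put
$\omega_*=\omega(X^*)\ge1/4$.  Before discarding and truncation, $X$ lies in
the query's bucket of a given table with probability exactly $\omega(X)^N$.  By
Lemma~\ref{lem:test}, a bad document has
$\omega(X)\le\omega_*-\eps/48\le\omega_*(1-\eps/48)$.  So the expected number of
bad documents in this bucket is at most $n\omega_*^N/\gamma=T\omega_*^N$.

Conditioning on $X^*$ being in the bucket reweights the law of each test by
$W/\omega_*\le3$.  The conditional expected address length is therefore at most
$3N\bar b$, and the table is kept with conditional probability at least $1/2$.

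Consider the first $R_*:=\lceil6\omega_*^{-N}\rceil\le R$ tables.  With
probability at least $1-e^{-3}$, one of them is kept and has $X^*$ in the
query's untruncated bucket.  The query's untruncated buckets in these tables
have at most $7T$ bad entries in expectation, so at most $140T$ with
probability at least $0.95$.  Suppose both events hold and the query reads no
good document.  Then any bucket it opens in these tables has at most $140T<T'$
stored members, so it was not truncated.  The total cost of these buckets is at
most $R_*+140T<T'$, so the query opens all of them.  It therefore reads $X^*$,
a contradiction.  The success probability is at least $0.9$.
\end{proof}

In both indexes, each address bit takes $O(d)$ arithmetic operations to compute
and needs one stored Gaussian vector.  Each document read takes $O(|Q|md)$
operations to score.  This gives the running time stated after
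Theorem~\ref{thm:tradeoff}.  An index of space $S$ is built in time
$S\cdot\poly(n,m,d,1/\eps)$ by evaluating every rule on every document.

\section{A Planted Unique-Intersection Distribution}
\label{sec:distribution}

In this section and the next, $m\ge\ln^4n$ and $n$ exceeds a large absolute
constant $n_0$.  Set
\[
    k:=\Bigl\lfloor\frac1{25\eps^2}\Bigr\rfloor,\quad
    r:=\lceil80\ln n\rceil,\quad
    t:=\Bigl\lfloor\Bigl(\frac m{100r}\Bigr)^{1/3}\Bigr\rfloor,\quad
    B:=t^3,\quad
    p:=\frac1{k+1},\quad
    \eta:=\frac1{k\ln t}.
\]
Since $r\le81m^{1/4}$, we have $t\ge m^{1/4}/21\ge(\ln n)/21$.  For large $n_0$
it follows that
\begin{equation}
    \eta=\Theta(1/\Lambda),\qquad
    \eta\le\tfrac12,\qquad
    n^{1/t}=O(1),\qquad
    e^{r/(t\ln t)}\le2 .
    \label{eq:parameters}
\end{equation}

\subsection{Queries and documents}

Take an orthonormal basis consisting of $e_0$ and the vectors $e_{s,i,\beta}$
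for $(s,i,\beta)\in[r]\times[k]\times[B]$.  The dimension is
$rkB+1=O(m/\eps^2)$.  For $v\in[B]^{r\times k}$ define the query
\[
    Q_v:=\{q_1,\ldots,q_r\},
    \qquad
    q_s:=\frac1{\sqrt k}\sum_{i=1}^ke_{s,i,v_{s,i}} .
\]
For $y\in\{0,1\}^{r\times k\times B}$ with Hamming weight $|y|<m$, define the
document
\[
    X_y:=\{e_0\}\cup\{e_{s,i,\beta}:y_{s,i,\beta}=1\}.
\]
If $|y|\ge m$, put $X_y:=\{e_0\}$.  We say that $v$ \emph{selects} the $rk$
entries $y_{s,i,v_{s,i}}$, and we write
$z_s(v,y):=\sum_{i}y_{s,i,v_{s,i}}$.  When $|y|<m$,
\[
    \MAXIP(q_s,X_y)=k^{-1/2}\,\ind[z_s(v,y)\ge1].
\]

Let $\mu$ be the uniform law on $v$.  Let $\nu$ be the law on $y$ whose entries
are independent and equal to one with probability $p$.  The \emph{planted law}
$\pi$ is $\mu\times\nu$ conditioned on $z_s(v,y)=1$ for all $s$.  Because
$kp=1-p$, for each $v$ we have $\Pr_\nu[z_s=1]=kp(1-p)^{k-1}=(1-p)^k$.  So $v$
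is uniform under $\pi$, and the density of $\pi$ with respect to
$\mu\times\nu$ is
\begin{equation}
    \phi(v,y):=\prod_{s=1}^r\frac{\ind[z_s(v,y)=1]}{(1-p)^k}.
    \label{eq:density}
\end{equation}

\begin{lemma}[Score gap]
\label{lem:gap}
Let $(v,y^*)\sim\pi$, and let $y_1,\ldots,y_n\sim\nu$ be independent of this
pair and of each other.  Each of the following holds with probability at least
$0.99$:
\begin{enumerate}
\item[(a)] $\MAXIP(q_s,X_{y^*})=k^{-1/2}$ for every $s$;
\item[(b)] every $X_{y_j}$ has $\MAXIP(q_s,X_{y_j})>0$ for at most $3r/4$
values of $s$.
\end{enumerate}
When both hold, the score of $X_{y^*}$ exceeds that of every $X_{y_j}$ by more
than $\eps$.
\end{lemma}

\begin{proof}
We have $\E|y^*|=r+rk(B-1)p\le rB\le m/100$, so (a) follows from Markov's
inequality.  For a fixed $j$, the events $z_s(v,y_j)\ge1$ are independent and
have probability $1-(1+1/k)^{-k}\le1-1/e<0.633$.  By Hoeffding's inequality,
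more than $3r/4$ of them occur with probability at most
$\exp(-2(0.117)^2r)\le n^{-2}$.  A union bound gives (b).  The resulting gap is
at least $1/(4\sqrt k)\ge5\eps/4$.
\end{proof}

\subsection{The moment inequality}

\begin{lemma}[Partial information]
\label{lem:partial}
Fix $v$.  Condition $y\sim\nu$ on arbitrary values for a set of entries,
exactly $w$ of which are selected by $v$.  The conditional expectation of
$\phi(v,y)$ is at most $e^{w/k}$, and it equals $1$ if $w=0$.
\end{lemma}

\begin{proof}
The factors in \eqref{eq:density} remain independent, so consider one of them,
with $w_s$ of its $k$ entries fixed.  Its conditional expectation is
\[
    \begin{cases}
      \dfrac{(k-w_s)\,p\,(1-p)^{k-w_s-1}}{(1-p)^k}
        =\dfrac{k-w_s}{k}\,(1-p)^{-w_s}
        &\text{if no fixed entry is one},\\[2ex]
      (1-p)^{-w_s}&\text{if exactly one fixed entry is one},\\[0.5ex]
      0&\text{otherwise}.
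    \end{cases}
\]
In each case this is at most $(1-p)^{-w_s}=(1+1/k)^{w_s}\le e^{w_s/k}$.
\end{proof}

For a nonempty set $A\subseteq[B]^{r\times k}$, define
\[
    G_A(y):=\E_{v\in A}\,\phi(v,y),
\]
where $v$ is uniform on $A$.  This is the density of the planted string $y^*$
given that $v\in A$.  In particular $G_A\ge0$ and $\E_\nu G_A=1$.

\begin{proposition}[Moment inequality]
\label{prop:moment}
For every nonempty $A$,
\[
    \bigl(\E_\nu\,G_A^{\,t}\bigr)^{1/t}\le2\,\mu(A)^{-\eta}.
\]
\end{proposition}

\begin{proof}
Let $v^1,\ldots,v^t$ be independent and uniform on $A$, so that
$\E_\nu G_A^t=\E\prod_{\ell=1}^t\phi(v^\ell,y)$.  Let $w_\ell$ be the number of
pairs $(s,i)$ with $v^\ell_{s,i}\in\{v^1_{s,i},\ldots,v^{\ell-1}_{s,i}\}$.

First fix $v^1,\ldots,v^t$.  The entries selected by $v^1,\ldots,v^{t-1}$
determine the first $t-1$ factors.  Given these entries, the last factor has
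expectation at most $e^{w_t/k}$ by Lemma~\ref{lem:partial}.  Removing the
factors one at a time in this way gives
\begin{equation}
    \E_{y\sim\nu}\prod_{\ell=1}^t\phi(v^\ell,y)\le\prod_{\ell=1}^te^{w_\ell/k}.
    \label{eq:peeling}
\end{equation}

Next fix $v^1,\ldots,v^{\ell-1}$.  If $v^\ell$ were drawn from $\mu$, each pair
$(s,i)$ would contribute to $w_\ell$ independently, with probability at most
$t/B=t^{-2}$.  Hence $\E_\mu t^{w_\ell}\le(1+1/t)^{rk}\le e^{rk/t}$.  Since
$e^{1/k}=t^\eta$ and $\eta\le1$, Jensen's inequality and \eqref{eq:parameters}
give
\[
    \E_{v^\ell\in A}\,e^{w_\ell/k}
    \le\bigl(\E_{v^\ell\in A}\,t^{w_\ell}\bigr)^\eta
    \le\left(\frac{e^{rk/t}}{\mu(A)}\right)^{\eta}
    =e^{r/(t\ln t)}\mu(A)^{-\eta}
    \le2\mu(A)^{-\eta}.
\]
Now average \eqref{eq:peeling} over $v^t$, then over $v^{t-1}$, and so on.
\end{proof}

We identify a set $\calB$ of documents with the set of strings $y$ for which
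$X_y\in\calB$.

\begin{corollary}[Rectangle inequality]
\label{cor:rectangle}
If $\beta\ge1/n$ and $\nu(\calB)\le\beta$, then
$\pi(A\times\calB)\le C\mu(A)^{1-\eta}\beta$ for every $A$.
\end{corollary}

\begin{proof}
We may assume that $A$ is nonempty.  By H\"older's inequality,
\[
    \pi(A\times\calB)=\mu(A)\,\E_\nu[\ind_\calB\,G_A]
    \le2\mu(A)^{1-\eta}\beta^{1-1/t}
    \le2n^{1/t}\mu(A)^{1-\eta}\beta. \qedhere
\]
\end{proof}

\section{From the Moment Inequality to Lower Bounds}
\label{sec:lower}

The \emph{planted instance} consists of the query $Q_v$, the document
$X^*:=X_{y^*}$, and the documents $X_{y_1},\ldots,X_{y_{n-1}}$, with the laws
in Lemma~\ref{lem:gap}.  With probability at least $0.98$, the document $X^*$
differs from the others and is the only good one.  By averaging, a correct
index has a seed on which it succeeds with probability at least $2/3$ over the
planted instance.  In the next two subsections we fix such a seed.

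Both proofs end with the following case of H\"older's inequality.  If positive
numbers $\ell_u$ and query sets $A_u$ satisfy $\sum_u\mu(A_u)\ell_u\le T$ and
$\sum_u\ell_u\le S$, then
\begin{equation}
    \sum_u\mu(A_u)^{1-\eta}\ell_u
    =\sum_u\bigl(\mu(A_u)\ell_u\bigr)^{1-\eta}\ell_u^{\eta}
    \le T^{1-\eta}S^\eta .
    \label{eq:holder}
\end{equation}

\subsection{Local indexes}

Consider a local index with space $S$ and query cost $T$.  Let
$\calX:=\{X_{y_1},\ldots,X_{y_{n-1}}\}$ be the dataset without the planted
document.  For a rule $u$ and a finite set $\calC$ of documents, define
\[
    \calB(u,\calC):=\bigl\{X\notin\calC:X\in L_u(\calC\cup\{X\})\bigr\}.
\]
We first show that a short list is unlikely to admit a fresh random document.

\begin{lemma}[Short lists are selective]
\label{lem:selective}
Let $\Gamma=\ln(200nS)$.  With probability at least $0.99$, every
$u\in U(\calX)$ satisfies
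\[
    \nu\bigl(\calB(u,L_u(\calX))\bigr)
    \le\frac{2\Gamma\,(1+|L_u(\calX)|)}{n}.
\]
\end{lemma}

\begin{proof}
Suppose $L_u(\calX)=\calC$.  By (L1), deleting documents outside $\calC$ one at
a time does not change the list.  Thus $L_u(\calC\cup\{X\})=\calC$ for every
$X\in\calX$, and no document of $\calX$ lies in $\calB(u,\calC)$.

We take a union bound over descriptions of $u$ and $\calC$.  The space bound
implies that $U_0$ and every $U_X$ contain at most $S$ rules.  So $u$ is
described by an owner $i\in\{0,\ldots,n-1\}$ and a position in the owner's
family, where $i=0$ stands for $U_0$.  If $|\calC|=a$, then
$\calC=\{X_{y_j}:j\in I\}$ for some $I\subseteq[n-1]$ of size $a$.

Fix such a description, and condition on the owner's string, if there is one,
and on $(y_j)_{j\in I}$.  This determines $\calB(u,\calC)$.  If its measure
exceeds $2\Gamma(a+1)/n$, then $a+1<n/(2\Gamma)$, so at least $n-2-a\ge n/2$
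independent documents remain.  They all avoid $\calB(u,\calC)$ with probability
at most $e^{-\Gamma(a+1)}$.  The total failure probability is at most
\[
    nS\sum_{a\ge0}n^a(200nS)^{-a-1}<0.01. \qedhere
\]
\end{proof}

\begin{proposition}[Lower bound for local indexes]
\label{prop:local}
Every local index for $\eps$-Chamfer search with space $S$ and query cost $T$
satisfies $T^{1-\eta}S^\eta\ge n/(C\ln(nS))$.
\end{proposition}

\begin{proof}
Fix $\calX$ satisfying the conclusion of Lemma~\ref{lem:selective}.  The pair
$(v,y^*)$ is independent of $\calX$, so it still has law $\pi$.  For
$u\in U(\calX)$ put
\[
    \ell_u:=1+|L_u(\calX)|,
    \qquad
    \calB_u:=\calB(u,L_u(\calX)).
\]
Let $A_u$ be the set of $v$ such that the query $Q_v$ opens list $u$ when the
dataset is $\calX$.  Since $\calX$ is a valid dataset,
$\sum_u\mu(A_u)\ell_u\le T$ and $\sum_u\ell_u\le S$.

Suppose that $X^*\notin\calX$ and that the run on $\calX\cup\{X^*\}$ reads
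$X^*$.  Let $u$ be the first opened list that contains it.  No list attached to
$X^*$ can be opened before $X^*$ is read, so $u$ and all earlier lists belong to
$U(\calX)$.  By (L1), the earlier lists have the same contents for both
datasets.  The two runs therefore agree until they open $u$, which shows that
$v\in A_u$.  By (L2), $X^*\in\calB_u$.

By Corollary~\ref{cor:rectangle} and \eqref{eq:holder}, the probability of this
event is at most
\[
    \sum_u\pi(A_u\times\calB_u)
    \le\frac{C\Gamma}{n}\sum_u\mu(A_u)^{1-\eta}\ell_u
    \le\frac{C\Gamma}{n}\,T^{1-\eta}S^\eta .
\]
Lemmas~\ref{lem:gap} and~\ref{lem:selective} exclude events of total
probability at most $0.03$.  So the right side is at least $2/3-0.03$.
\end{proof}

\subsection{Routed indexes}

We now use a symmetric description of the planted instance.  Under the
\emph{null law} $P_0$, the variables $j,v,y_1,\ldots,y_n$ are independent, with
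$j$ uniform on $[n]$, $v\sim\mu$, and every $y_i\sim\nu$.  Let $P_1$ have
density $\phi(v,y_j)$ with respect to $P_0$.  Under $P_1$, the query $Q_v$ and
the dataset $\{X_{y_1},\ldots,X_{y_n}\}$ form a planted instance with
$X^*=X_{y_j}$.  We write $\E_0$ for expectation under $P_0$.

\begin{proposition}[Lower bound for routed indexes]
\label{prop:routed}
Every routed index for $\eps$-Chamfer search with space $S$ and query cost $T$
satisfies $T^{1-\eta}S^\eta\ge cn$.
\end{proposition}

\begin{proof}
Let $\rho_i(y\mid\dir):=P_0[y_i=y\mid\dir]/\nu(y)$.  The strings are
independent under $P_0$, so their mutual informations with $\dir$ satisfy
\[
    \sum_{i=1}^n\E_0\log_2\rho_i(y_i\mid\dir)
    =\sum_{i=1}^nI(y_i;\dir)\le H(\dir)\le nm^{1/4}.
\]
The negative part of $\log_2\rho_i(y_i\mid\dir)$ has mean at most one, because
$x\log_2(1/x)\le1$ on $[0,1]$.  Put $\lambda=10^4(m^{1/4}+1)$, and call $i$
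\emph{exposed} if $\rho_i(y_i\mid\dir)>2^\lambda$.  By Markov's inequality,
$P_0[j\text{ is exposed}]\le10^{-4}$.  This event does not involve $v$.  Let
$G$ be the function $G_A$ for the set $A$ of all queries.  By the
Cauchy--Schwarz inequality and Proposition~\ref{prop:moment},
\[
    P_1[j\text{ is exposed}]
    =\E_0\bigl[G(y_j)\,\ind[j\text{ is exposed}]\bigr]\le0.02 .
\]

Given $\dir$, let $A_u$ be the set of $v$ for which list $u$ is opened, and let
$\ell_u:=1+\E_0[\,|L_u|\mid\dir\,]$.  Averaging the resource bounds gives
$\sum_u\mu(A_u)\ell_u\le T$ and $\sum_u\ell_u\le S$.  Let $Z_{u,i}$ indicate
that $X_{y_i}\in L_u$, that $i$ is not exposed, and that $X_{y_i}$ differs from
the other $n-1$ documents.  Put $p_{u,i}:=\E_0[Z_{u,i}\mid\dir]$.  Then
$\sum_i(p_{u,i}+1/n)\le\ell_u$.

For nonempty $A_u$, H\"older's inequality and the bound on $\rho_i$ give
\[
    \E_0\bigl[G_{A_u}(y_i)Z_{u,i}\mid\dir\bigr]
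    \le\bigl(2^\lambda\,\E_\nu G_{A_u}^{\,t}\bigr)^{1/t}p_{u,i}^{1-1/t}
    \le C\mu(A_u)^{-\eta}\Bigl(p_{u,i}+\frac1n\Bigr).
\]
Here we used Proposition~\ref{prop:moment}, $\lambda/t=O(1)$, and
$n^{1/t}=O(1)$.  With $P_1$-probability at least $2/3-0.04$, the query opens a
list $u$ with $Z_{u,j}=1$.  Therefore, by \eqref{eq:holder},
\[
    \frac23-0.04
    \le\E_0\Bigl[\frac1n\sum_{i=1}^n\sum_u\mu(A_u)\,G_{A_u}(y_i)Z_{u,i}\Bigr]
    \le\frac Cn\,T^{1-\eta}S^\eta. \qedhere
\]
\end{proof}

\subsection{Asymmetric communication}

\begin{proposition}[Communication lower bound]
\label{prop:communication}
Suppose Alice holds the query and Bob holds the dataset.  Consider a
public-coin protocol in which Alice sends at most $a$ bits, Bob sends at most
$b$ bits, and Bob outputs a good document with probability at least $2/3$.
Then
\[
    a\ge\frac1{2\eta}\log_2\frac{cn}{b+1}.
\]
\end{proposition}

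\begin{proof}
We first turn the protocol into one that distinguishes $P_1$ from $P_0$.  After
it ends, the players publicly choose eight independent uniform indices
$s\in[r]$, and Alice sends the corresponding vectors $q_s$.  This takes
$8k\lceil\log_2B\rceil=O(1/\eta)$ bits.  Bob announces acceptance if his output
has positive MAX-IP with all eight.  By Lemma~\ref{lem:gap}, he accepts with
probability at least $2/3-0.02$ under $P_1$ and at most $0.01+(3/4)^8$ under
$P_0$.  Fix the coins so that the difference exceeds $1/2$.  Alice now sends at
most $a'=a+O(1/\eta)$ bits, and Bob sends at most $b'=b+1$.

Each transcript corresponds to a rectangle $A\times\calR$, where $\calR$ is a
set of tuples $(y_1,\ldots,y_n)$.  Call it \emph{large} if
$\mu(A)\ge2^{-a'}/10$ and $\nu^n(\calR)\ge2^{-b'}/10$.  A fixed input of Bob is
consistent with at most $2^{a'}$ transcripts, and a fixed input of Alice with
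at most $2^{b'}$.  So the rectangles that are not large have total
$P_0$-probability at most $0.2$.

For a large rectangle, put $\bar G:=\frac1n\sum_iG_A(y_i)$.  Then
$P_1(A\times\calR)=\mu(A)\,\E_{\nu^n}[\ind_\calR\,\bar G]$.  Under $\nu^n$, the
summands of $\bar G$ are independent and nonnegative with mean one.  By
Proposition~\ref{prop:moment}, their second moment is at most
$M:=40\cdot4^{\eta a'}$.  Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have
$\E e^{-\theta G_A}\le\exp(-\theta+\theta^2M/2)$ for $\theta\ge0$.  Taking
$\theta=1/(10M)$ gives
\[
    \nu^n\bigl[\bar G\le0.9\bigr]\le\exp\bigl(-n/(200M)\bigr).
\]
Suppose the right side is at most $2^{-b'}/100$.  Then $\bar G>0.9$ on at least
nine tenths of $\calR$, so $P_1(A\times\calR)\ge0.81\,P_0(A\times\calR)$ for
every large rectangle.  Summing over the rejecting ones gives
\[
    P_1[\text{reject}]\ge0.81\bigl(P_0[\text{reject}]-0.2\bigr)
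    \ge P_0[\text{reject}]-0.36,
\]
a contradiction.  Hence $n/(200M)<b'\ln2+\ln100$.  Since
$M=O(4^{\eta a})$, this gives $4^{\eta a}\ge cn/(b+1)$.
\end{proof}

\section{Proof of the Main Theorems}
\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
For part~(i), apply Proposition~\ref{prop:table} and note that
$\log(20n/T)=O(\log(n/T))$ when $T\le n/2$.  The two sketch lengths in
Lemma~\ref{lem:query-sketch} give the general bound and the bound for short
queries.  The case $T\ge n^{1-\eps/200}$ is Proposition~\ref{prop:hashing}.
Part~(ii) follows from Propositions~\ref{prop:local} and~\ref{prop:routed} and
from \eqref{eq:parameters}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part~(i), let $T=\lceil n^{1-c\sigma/\Lambda}\rceil$.  If $T>n/2$, a single
list of all documents suffices.  Otherwise, taking $c\le1/200$ and using
$\sigma\le\eps^{-1}\ln(2m)$ gives $T\ge n^{1-\eps/200}$.
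Proposition~\ref{prop:hashing} then provides query cost $O(T)$ and space at
most $n\cdot n^{O(c\sigma)}$.  This is at most $n^{1+\sigma}$ for small $c$.

For part~(ii), substitute $S\le n^{1+\sigma}$ into \eqref{eq:tradeoff}.  Since
$\eta\le1/2$,
\[
    T\ge\frac{n^{1-\sigma\eta/(1-\eta)}}
             {\bigl(C(2+\sigma)\ln n\bigr)^{1/(1-\eta)}}
     \ge\frac{n^{1-2\sigma\eta}}{\bigl(C(2+\sigma)\ln n\bigr)^2}.
\]
Finally, $\eta=O(1/\Lambda)$.  The dimension and the query size are those of
Section~\ref{sec:distribution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell-probe}]
A data structure with $S$ cells gives a protocol in which Alice sends the
addresses she probes and Bob replies with their contents.  At the end Alice
sends the identifier of the answer.  Thus
$a=\tau\lceil\log_2S\rceil+\lceil\log_2n\rceil$ and $b=\tau w\le\sqrt n$.
Proposition~\ref{prop:communication} gives $a=\Omega(\Lambda\log n)$.  Because
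$m\ge\ln^4n$, the quantity $\Lambda$ exceeds any given constant once $n_0$ is
large.  So the term $\lceil\log_2n\rceil$ can be absorbed, and
$\tau\log S=\Omega(\Lambda\log n)$.  The upper bounds are
Proposition~\ref{prop:table} with $T=1$, with one document identifier in each
cell.
\end{proof}

\paragraph{What remains open.}
The bounds differ by a factor $\log^2(1/\eps)$ in the exponent when queries are
long and $T<n^{1-\eps/200}$.  We do not know whether this factor is necessary.
Our lower bounds assume $m\ge\ln^4n$, and smaller documents may admit a better
tradeoff.  The polynomial lower bound on query cost holds only in the two index
models.  It does not cover algebraic data structures, or incrementally built
graphs whose edges depend on the history of the construction.  For unrestricted
data structures we have only the bounds of Theorem~\ref{thm:cell-probe} and
Proposition~\ref{prop:communication}.

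\end{document}
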